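\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\oL}{\overline{L}}

\begin{document}

\title{Integral representation and exact tails of renormalized self-intersection local times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the renormalized self-intersection local time $\wL$ of the $d$-dimensional fractional Brownian motion in its whole range of existence, $Hd<\frac32$. We extend the integral representation of Hu, Nualart and Song to this range, and show that the optimal order of exponential integrability is $\frac1{Hd}$, with the critical constant conjectured by Chen, Li, Rosi\'nski and Shao. For $Hd\ge1$ we also find the exact logarithmic asymptotics of the lower tail. As a consequence, the fractional Edwards measure exists for every positive coupling constant.
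\end{abstract}

\section{Introduction}

The aim of this paper is to determine both tails of the renormalized self-intersection local time of the fractional Brownian motion, and to establish its Clark-Ocone representation whenever it exists.

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1)$, and write $\kappa=Hd$. Denote by $p_\varepsilon$ the centered Gaussian density on $\R^d$ with covariance $\varepsilon I_d$, and set
\[
L_\varepsilon=\int_0^T\int_0^t p_\varepsilon(B_t-B_s)\,ds\,dt .
\]
Extending Varadhan's theorem \cite{Var} on the planar Brownian motion, Hu and Nualart \cite{HN} showed for $d\geq2$ that $L_\varepsilon-E(L_\varepsilon)$ converges in $L^2$ as $\varepsilon\downarrow0$ exactly when $\kappa<\frac32$. We call the limit $\wL_T$ and put $\wL=\wL_1$. By self-similarity, $\wL_T$ has the law of $T^{2-\kappa}\wL$. If $\kappa<1$, then $L_\varepsilon$ itself converges.

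Hu, Nualart and Song \cite{HNS} wrote $\wL_T$ as an explicit It\^o integral under the condition $H<\min(\frac3{2d},\frac2{d+1})$. Under the same condition, and for $\kappa\ge1$, they deduced that $E(\exp|\wL|^p)<\infty$ for
\[
p<\frac{2H}{(1+2H)(2\kappa-1)},
\]
and they pointed out that this exponent is not optimal. For $\kappa<1$ they obtained exponential moments of order $1/\kappa$.

Chen, Li, Rosi\'nski and Shao \cite{CLRS} considered the intersection local time of two independent copies $B$, $B'$, that is,
\[
\alpha=\lim_{\varepsilon\downarrow0}\alpha_\varepsilon,\qquad
\alpha_\varepsilon=\int_0^1\int_0^1p_\varepsilon(B_t-B'_s)\,ds\,dt .
\]
Their Theorem 2.4 states that, for $\kappa<2$, there is a constant $K_*\in(0,\infty)$, denoted there by $K(H,d,2)$, such that
\begin{equation}\label{clrs}
\lim_{a\to\infty}a^{-1/\kappa}\log P(\alpha\ge a)=-K_* .
\end{equation}
They conjectured that the corresponding limit for $\wL$ is $-2^{1/\kappa-1}K_*$.

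For the planar Brownian motion, the existence of a critical exponent is due to Le Gall \cite{LG}, and both tails were found by Bass and Chen \cite{BC}. Bass, Chen and Rosen \cite{BCR} treated stable processes. These works rely on independent increments. For the fractional Brownian motion, Grothaus, Oliveira, da Silva and Streit \cite{GOSS} proved that the partition function of the Edwards model,
\[
Z(g)=E\big(e^{-g\wL}\big),
\]
is finite when $\kappa=1$ and $g>0$ is small. The recent exponential estimates for self-intersections in \cite{DMWY} require $\kappa<1$.

We prove the following results for all $d\ge1$ and $\kappa<\frac32$.
\begin{itemize}
\item[(i)] The integral representation holds with no further condition on $H$.
\item[(ii)] The conjecture of \cite{CLRS} is true. Hence $E\exp(\lambda|\wL|^{1/\kappa})$ is finite for $\lambda<2^{1/\kappa-1}K_*$ and infinite for $\lambda>2^{1/\kappa-1}K_*$.
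\item[(iii)] If $\kappa\ge1$, then $Z(g)<\infty$ for all $g>0$, and $-\log P(\wL\le-a)$ is asymptotic to a positive constant times
\[
e^{(2\pi)^{d/2}a}\ \ (\kappa=1),\qquad a^{\frac1{\kappa-1}}\ \ (\kappa>1,\ d\ge3),\qquad a^{\frac{2-2H}{2H-1}}\ \ (\kappa>1,\ d=2).
\]
\end{itemize}
The first two rates in (iii) match those of \cite{BCR} for a stable process of index $1/H$. The third does not. When $H>\frac12$, long memory makes a macroscopic drift the cheapest way to avoid intersections, and the constant is given by a variational problem.

As in \cite{Var,LG,BCR}, we decompose $\wL$ into dyadic scales. To replace independence, we split $B$ at each scale into a process with finite range of dependence and a smooth process. The contribution of the smooth part is an even functional, and this is what allows us to reach $H<\frac34$ in the plane.

Section 2 collects preliminaries, and Section 3 contains the representation. The upper tail is studied in Section 4 and the lower tail in Section 5. Four technical lemmas are proved in the Appendix.

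\section{Preliminaries}

Throughout, $\kappa<\frac32$, $c_d=(2\pi)^{-d/2}$ and $\nu=\max(2H-1,0)$. Notice that $\kappa\ge1$ forces $d\ge2$, $H<\frac34$ and $\nu<\frac12$. The letters $c,C$ denote positive constants depending on $H$ and $d$, unless otherwise indicated, and $\|\cdot\|_m$ is the norm of $L^m(\Omega)$, $m\ge2$. For a bounded Borel set $A\subset\{s<t\}$ we put
\[
L_\varepsilon(A)=\int_Ap_\varepsilon(B_t-B_s)\,ds\,dt,\qquad \oL_\varepsilon(A)=L_\varepsilon(A)-EL_\varepsilon(A).
\]
For $a>0$ we have, jointly in $\varepsilon$ and $A$,
\begin{equation}\label{scal}
L_\varepsilon(A)\stackrel{law}{=}a^{\kappa-2}L_{a^{2H}\varepsilon}(aA).
\end{equation}

We take $B$ to be indexed by $\R$. Its components have spectral density $f(\omega)=c_H|\omega|^{-1-2H}$, which means that $\int|e^{it\omega}-1|^2f(\omega)d\omega=|t|^{2H}$. The Cameron-Martin space $\HH$ consists of continuous functions modulo constants. It is the completion of the Schwartz class for the norm
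\[
\|h\|^2=C_H\int_\R|\widehat h(\omega)|^2|\omega|^{1+2H}d\omega,\qquad C_H=(4\pi^2c_H)^{-1},
\]
and $\|h(\cdot/T)\|=T^{-H}\|h\|$. For an interval $I$, let $\Pi_I$ be the orthogonal projection onto the orthogonal complement of the functions that are constant on $I$. Its range corresponds to the increments of $B$ on $I$.

We use a finite range decomposition, a device familiar from field theory (see \cite{BGM}). Choose a smooth even real function $\psi$ supported in $[-\frac12,\frac12]$, with $\widehat\psi(0)\ne0$ and $\int_0^\infty\widehat\psi(\lambda)^2\lambda^{2H}d\lambda=c_H$. Then $f=f_X+f_Y$, where
\[
f_X(\omega)=\int_0^1\widehat\psi(\lambda\omega)^2\lambda^{2H}d\lambda,\qquad
f_Y(\omega)=\int_1^\infty\widehat\psi(\lambda\omega)^2\lambda^{2H}d\lambda .
\]
Accordingly, we may assume that $B_t=X_t-X_0+Y_t$, where $X$ and $Y$ are independent centered Gaussian processes with i.i.d.\ components and the following properties.

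\medskip
\noindent\textbf{(X)} The process $X$ is stationary, with spectral density $f_X$. Its covariance vanishes outside $(-1,1)$, because $\psi*\psi$ does. Moreover $f_X(\omega)\ge c(1+|\omega|)^{-1-2H}$, because $f_X$ is positive and continuous and $f_X/f\to1$ at infinity.

\medskip
\noindent\textbf{(Y)} The process $Y$ is smooth, and its derivative $\dot Y$ is stationary with spectral density $\omega^2f_Y(\omega)\le C|\omega|^{1-2H}(1+|\omega|)^{-3}$. If $H<\frac34$ and $T\ge1$, the covariance operator $\mathcal C$ of $\dot Y$ on $L^2([0,T];\R^d)$ satisfies
\begin{equation}\label{cov}
\|\mathcal C\|_{op}\le CT^\nu,\qquad \|\mathcal C\|_{HS}^2\le CT .
\end{equation}
For the first bound, split $\int|\widehat k(\omega)|^2|\omega|^{-\nu}d\omega$ at $|\omega|=1/T$ and use $|\widehat k|^2\le T\|k\|_{L^2}^2$. The second holds because the spectral density is square integrable.

\medskip
Finally, we recall four known facts. Here $D$ is the Malliavin derivative (see \cite{Nu}).

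\medskip
\noindent\textbf{(F1)} A smooth functional $F$ of a standard Gaussian sequence satisfies $\Var F\le E|DF|^2$ and $\|F-EF\|_m\le C\sqrt m\,\|\,|DF|\,\|_m$ (see \cite{Pi2}). In particular, $\|F-EF\|_m\le Cb\sqrt m$ if $F$ is $b$-Lipschitz.

\medskip
\noindent\textbf{(F2)} For integrable $\Phi$ we have $\log Ee^\Phi=\sup_\rho\{E(\rho\Phi)-\Ent\rho\}$, where $\Ent\rho=E(\rho\log\rho)$ and $\rho$ runs over the probability densities with $\rho\Phi$ integrable. It is enough to take $\rho$ bounded and bounded away from zero.

\medskip
\noindent\textbf{(F3)} If $\Phi$ is bounded and continuous on $C([0,T];\R^d)$, then
\[
\log Ee^{\Phi(Y)}\le E\sup_{h\in\HH}\Big\{\Phi(Y+h)-\tfrac12\|h\|^2\Big\}.
\]
With the Cameron-Martin norm of $Y$, this is an immediate consequence of the variational formula of Bou\'e and Dupuis \cite{BD}. That norm dominates $\|\cdot\|$ because $f_Y\le f$.

\medskip
\noindent\textbf{(F4)} Suppose that $n^{-1}\log Ee^{gn\xi_n}\to\Psi(g)$ as $n\to\infty$ for all $g>0$, where $\Psi$ is finite, differentiable and strictly convex. If $x=\Psi'(g)$ for some $g>0$, then $n^{-1}\log P(\xi_n\ge x)\to\Psi(g)-gx$ (see \cite{PS}).

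\section{Integral representation}

Write $B_t=\int_0^tK_H(t,r)dW_r$ for $t\geq0$, where $W$ is a Brownian motion generating the same filtration $\{\mathcal F_t\}$ as $\{B_t,t\ge0\}$, and $K_H(t,r)=0$ for $r>t$. The explicit form of the kernel (see \cite{HNS,Nu}) gives, for $0<r<t\le T$,
\begin{equation}\label{ker}
|K_H(t,r)|\le C_r(t-r)^{H-\frac12},\qquad |\partial_tK_H(t,r)|\le C(t/r)^{H-\frac12}(t-r)^{H-\frac32},
\end{equation}
where $C_r$ depends also on $r$ and $T$. Set
\[
A_{r,t,s}=E(B_t-B_s|\mathcal F_r),\qquad\sigma^2_{r,s,t}=\Var(B^1_t-B^1_s|\mathcal F_r).
\]

\begin{theorem}\label{thmrep}
Suppose that $Hd<\frac32$. Then
\[
\wL_T=-\sum_{i=1}^d\int_0^T\left(\int_r^T\int_0^t\frac{A^i_{r,t,s}}{\sigma^2_{r,s,t}}\,p_{\sigma^2_{r,s,t}}(A_{r,t,s})\,[K_H(t,r)-K_H(s,r)]\,ds\,dt\right)dW^i_r .
\]
For each $r\in(0,T)$ the inner integral converges absolutely almost surely, and it defines a process in $L^2([0,T]\times\Omega)$.
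\end{theorem}

\begin{proof}
\textbf{Step 1} We drop the indices of $A$ and $\sigma$, and put $\Delta=K_H(t,r)-K_H(s,r)$. As in \cite{HNS}, the Clark-Ocone formula yields $L_\varepsilon-EL_\varepsilon=\int_0^Tu_\varepsilon(r)\cdot dW_r$, with
\[
u_\varepsilon(r)=\int_r^T\int_0^t\nabla p_{\varepsilon+\sigma^2}(A)\,\Delta\,ds\,dt .
\]
The left-hand side converges in $L^2$, by \cite{HN} or by Proposition \ref{propmom} below. Hence $u_\varepsilon$ converges in $L^2([0,T]\times\Omega)$, and it suffices to identify the limit for each fixed $r$.

The vector $A$ has law $N(0,a^2I_d)$, where $a^2+\sigma^2=(t-s)^{2H}$. From the identity $p_vp_{a^2}=p_{v+a^2}(0)\,p_{va^2/(v+a^2)}$ we get
\[
E|\nabla p_v(A)|=Cav^{-\frac12}(v+a^2)^{-\frac{d+1}2}.
\]
Therefore, for all $\varepsilon\ge0$,
\[
E|\nabla p_{\varepsilon+\sigma^2}(A)\Delta|\le CG(s,t),\qquad G(s,t)=\frac a\sigma(t-s)^{-\kappa-H}|\Delta| .
\]
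For fixed $(s,t)$, the gradient converges boundedly as $\varepsilon\downarrow0$. If $G$ is integrable, dominated convergence thus gives $u_\varepsilon(r)\to u_0(r)$ in $L^1(\Omega)$, together with the absolute convergence of $u_0(r)$.

\textbf{Step 2} We check that $G$ is integrable. By local nondeterminism \cite{Pitt}, $\sigma\ge c(t-s\vee r)^H$. If $s<r$, the bound $a\le(t-s)^H$ and (\ref{ker}) give $G\le C_r(t-r)^{-1/2}(t-s)^{-\kappa}$. This is integrable because $\kappa+\frac12<2$.

If $s>r$, put $u=t-s$ and $v=s-r$. For $u\ge v$ we have
\[
G\le C_ru^{-\kappa-H}(u^{H-\frac12}+v^{H-\frac12}),
\]
whose integral over $v\in(0,u)$ is $C_ru^{1/2-\kappa}$. For $u<v$, (\ref{ker}) gives $|\Delta|\le C_ruv^{H-3/2}$ and
\[
a^2=\int_0^r[K_H(t,x)-K_H(s,x)]^2dx\le C_ru^2\int_0^rx^{1-2H}(s-x)^{2H-3}dx\le C_ru^2v^{2H-2}.
\]
Hence $G\le C_ru^{2-2H-\kappa}v^{2H-5/2}$. Now $\kappa+2H<3$, since this quantity equals $3H$ if $d=1$ and is at most $2\kappa$ if $d\ge2$. So the integral over $u\in(0,v)$ is at most $C_rv^{1/2-\kappa}$. In both cases we conclude using $\kappa<\frac32$.
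\end{proof}

\section{Exponential integrability and the upper tail}

The following theorem is the main result of the paper.

\begin{theorem}\label{thmup}
Suppose that $\kappa=Hd<\frac32$, and let $\lambda_0=2^{1/\kappa-1}K_*$, with $K_*$ as in (\ref{clrs}). Then
\[
\lim_{a\to\infty}a^{-1/\kappa}\log P(\wL\ge a)=\lim_{a\to\infty}a^{-1/\kappa}\log P(|\wL|\ge a)=-\lambda_0 .
\]
In particular, $E\exp(\lambda|\wL|^{1/\kappa})$ is finite for $\lambda<\lambda_0$ and infinite for $\lambda>\lambda_0$.
\end{theorem}

We begin with estimates at a single scale. Let $T\ge1$, let $R\ge2$ be an integer, and let $A$ be a Borel subset of
\[
A_{T,R}=\{0<s<t<T,\ 1\le t-s<R\}.
\]
Each set $A_k=A\cap\{k\le s<k+1\}$ is covered by $R$ squares $[k,k+1]\times[l,l+1]$ with $l>k$. We apply Lemma \ref{lemblock} of the Appendix conditionally on $Y$. It shows that $L_\varepsilon(A)$ converges in every $L^m$ to a variable $L_0(A)\geq0$, and that for $\varepsilon\ge0$ and $\theta=\frac1{16}$,
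\begin{equation}\label{crude}
\|L_\varepsilon(A)\|_m\le C_RTm^\kappa,\qquad\|L_\varepsilon(A)-L_0(A)\|_m\le C_RTm^\kappa(\varepsilon m^{2H})^\theta .
\end{equation}
By scaling, $L_0(A)$ is defined for every bounded Borel set $A$ at a positive distance from the diagonal. When $\kappa\ge1$ we need the cancellations produced by centering.

\begin{proposition}\label{propscale}
Assume $1\le\kappa<\frac32$. Let $A\subset A_{T,R}$, $\varepsilon\ge0$ and $F=E(L_\varepsilon(A)|Y)$. With constants depending only on $H$, $d$ and $R$, we have:
\begin{itemize}
\item[(a)] $\|\oL_\varepsilon(A)\|_m\le C\sqrt T\,m^\kappa$;
\item[(b)] $E(e^{-\lambda(L_\varepsilon(A)-F)}|Y)\le e^{C\lambda^2T}$ for all $\lambda\ge0$;
\item[(c)] $Ee^{-\lambda\oL_\varepsilon(A)}\le e^{C\lambda^2T}$ for $0\le\lambda\le cT^{-\nu}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Fatou's lemma we may assume $\varepsilon>0$.

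\textbf{Step 1} We first work conditionally on $Y$. Set $\zeta_k=L_\varepsilon(A_k)-E(L_\varepsilon(A_k)|Y)$. By Lemma \ref{lemblock}, $E(|\zeta_k|^j|Y)\le C^j(j!)^\kappa$ for $j\geq2$. By (X), the $\zeta_k$ with $k$ in a given residue class modulo $R+2$ are conditionally independent.

Let $m$ be even, and expand the $m$th power of the sum over one class. Only the terms in which every index appears at least twice have a nonzero mean. They involve at most $m/2$ distinct indices, and so
\[
E\Big(\Big(\sum\zeta_k\Big)^m\Big|Y\Big)\le C^mT^{m/2}\sum_{j\geq1}\ \sum_{\substack{m_1+\dots+m_j=m\\ m_i\ge2}}m!\prod_{i=1}^j(m_i!)^{\kappa-1}\le C^mT^{m/2}(m!)^\kappa .
\]
Here we used $\kappa\geq1$, $\prod m_i!\le m!$, and the fact that $m$ has at most $2^m$ compositions. Thus $\|L_\varepsilon(A)-F\|_m\le C\sqrt Tm^\kappa$.

A nonnegative variable $\xi$ satisfies $Ee^{-\lambda(\xi-E\xi)}\le e^{\lambda^2E\xi^2/2}$ for $\lambda\ge0$, since $e^{-x}\le1-x+x^2/2$ for $x\geq0$. Applying this to each $L_\varepsilon(A_k)$, and H\"older's inequality to the $R+2$ classes, we obtain (b).

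\textbf{Step 2} By (X), the variance $\sigma_0^2=\Var(X^1_t-X^1_s)>0$ is constant for $t-s\ge1$. Hence $F=\Phi(\dot Y)$, where
\begin{equation}\label{Phi}
\Phi(y)=\int_Ap_{\varepsilon+\sigma_0^2}\Big(\int_s^ty(x)dx\Big)ds\,dt,\qquad y\in L^2([0,T];\R^d).
\end{equation}
The function $\Phi$ is even. Its Hessian has operator norm at most $C$, because $\int_A|\int_s^tk|^2ds\,dt\le C\|k\|^2_{L^2}$.

Regard $F$ as a function of the standard Gaussian coordinates of $\dot Y$. Then $DF=\mathcal C^{1/2}\nabla\Phi(\dot Y)$ is odd, so it has mean zero, and $D^2F=\mathcal C^{1/2}\nabla^2\Phi(\dot Y)\mathcal C^{1/2}$. By (F1) and (\ref{cov}),
\[
E|DF|^2\le E\|D^2F\|_{HS}^2\le C\|\mathcal C\|^2_{HS}\le CT,
\]
and $|DF|$ is Lipschitz with constant $CT^\nu$. Two more applications of (F1), as in the higher order concentration inequalities of \cite{AW}, give
\[
\|F-EF\|_m\le C\sqrt m\,\big(E|DF|+\sqrt m\,T^\nu\big)\le C\big(\sqrt{mT}+mT^\nu\big).
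\]
Since $\nu<\frac12$ and $\kappa\ge1$, this completes the proof of (a). Moreover, if $F'$ is an independent copy of $F$ and $0\le\lambda\le cT^{-\nu}$, then
\[
Ee^{-\lambda(F-EF)}\le Ee^{\lambda(F'-F)}\le1+\sum_{k\ge1}\Big(\frac{(C\lambda^2T)^k}{k!}+(C\lambda T^\nu)^{2k}\Big)\le e^{C'\lambda^2T}.
\]
Together with (b), this proves (c).
\end{proof}

\begin{proposition}\label{propmom}
Let $\kappa<\frac32$ and $T=1$. There is $\beta>0$ such that, for all $m\ge2$ and $\varepsilon>0$,
\[
\|\wL\|_m\le Cm^\kappa,\qquad\|L_\varepsilon-EL_\varepsilon-\wL\|_m+\|\alpha_\varepsilon-\alpha\|_m\le Cm^\kappa(\varepsilon m^{2H})^\beta .
\]
\end{proposition}

\begin{proof}
Let $D_j=\{0<s<t<1,\ 2^{-j}\le t-s<2^{1-j}\}$ for $j\ge1$, so that $2^jD_j=A_{2^j,2}$. Put $\mu=1-\kappa$ if $\kappa<1$, and $\mu=\frac32-\kappa$ if $\kappa\geq1$. By (\ref{scal}), (\ref{crude}) and Proposition \ref{propscale}(a), we have for $\varepsilon\ge0$
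\[
\|\oL_\varepsilon(D_j)\|_m\le C2^{-j\mu}m^\kappa,\qquad
\|\oL_\varepsilon(D_j)-\oL_0(D_j)\|_m\le C2^jm^\kappa(\varepsilon m^{2H})^\theta,
\]
where we used $\kappa-1+2H\theta<1$. A weighted geometric mean of these two bounds gives
\[
\|\oL_\varepsilon(D_j)-\oL_0(D_j)\|_m\le C2^{-j\mu/2}m^\kappa(\varepsilon m^{2H})^\beta
\]
for some $\beta\in(0,\theta)$. Summing over $j$, we see that $L_\varepsilon-EL_\varepsilon$ converges to $\wL=\sum_j\oL_0(D_j)$, with the stated bounds.

The processes $X_t-X_0$ and $X_{-1-t}-X_{-1}$, $t\in[0,1]$, are independent and have the same law. Adding independent copies of $Y$ to them produces $B$ and $B'$. Thus Lemma \ref{lemblock}, with $I=[-2,-1]$, $J=[0,1]$ and $U=X_{-1}-X_0$, bounds $\|\alpha_\varepsilon-\alpha\|_m$ by $Cm^\kappa\min(1,(\varepsilon m^{2H})^\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmup}]
\textbf{Step 1} Let $T=1$, let $n$ be a large real number, and take $\varepsilon=\eta n^{-2H}$, with $\eta>0$ fixed. Define elements of $L^2(\R^d)$ by
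\[
\varphi_z=n^{-\kappa/2}p_{\varepsilon/2}(\cdot-z),\qquad U=\int_0^1\varphi_{B_t}dt,\qquad U'=\int_0^1\varphi_{B'_t}dt .
\]
With $|\cdot|$ denoting the norm of $L^2(\R^d)$, we have $|U|^2=2n^{-\kappa}L_\varepsilon$ and $\langle U,U'\rangle=n^{-\kappa}\alpha_\varepsilon$. Also,
\[
n^{-\kappa}EL_\varepsilon\le c_d\int_0^1(\eta+(nu)^{2H})^{-d/2}du\longrightarrow0\qquad(n\to\infty).
\]
Put $V=2n^{-\kappa}\wL$ and $N=n^{-\kappa}\alpha$, and let $V'$ be the copy of $V$ built from $B'$. We use Chebyshev's inequality and Proposition \ref{propmom} with $m=n$. Given $\delta\in(0,\frac13)$ and $M>0$, we can choose $\eta$ so that, for large $n$,
\begin{equation}\label{expapp}
P\big(\big|V-|U|^2\big|>\delta\big)+P\big(|N-\langle U,U'\rangle|>\delta\big)\le e^{-Mn}.
\end{equation}
In particular $P(V<-\delta)\le e^{-Mn}$, and $M$ is arbitrary. So the second limit in the theorem follows from the first. From now on $M=2K_*$.

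\textbf{Step 2} We prove the upper bound. The event $\Omega_n=\{\sup_{[0,1]}|B|\le n\}$ has probability at least $1-Ce^{-cn^2}$. We claim that the values of $U$ on $\Omega_n$ are covered by $n^{O(1)}$ deterministic sets of diameter at most $\sqrt{2\delta}$.

This follows from Maurey's sampling argument \cite{Pi1}. We have $|\varphi_z|^2=(2\pi\eta)^{-d/2}$ and $|\varphi_z-\varphi_{z'}|\le C_\eta n^H|z-z'|$. Sampling $k$ independent uniform times shows that $U$ is within $C_\eta k^{-1/2}$ of some average $k^{-1}\sum_{i\le k}\varphi_{z_i}$ with $|z_i|\le n$. Moving each $z_i$ to the lattice $n^{-1}\mathbb Z^d$ adds an error of at most $C_\eta n^{H-1}$. There are at most $(Cn^2)^{dk}$ such lattice averages, and $k$ can be chosen independently of $n$. This proves the claim.

Let $\pi_n=P(\Omega_n\cap\{|U|^2\ge1-\delta\})$. For one of the covering sets, the probability that $U$ lies in it and $|U|^2\ge1-\delta$ is at least $n^{-O(1)}\pi_n$. If this happens for both $U$ and $U'$, then
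\[
\langle U,U'\rangle=\tfrac12\big(|U|^2+|U'|^2-|U-U'|^2\big)\ge1-2\delta .
\]
By independence and (\ref{expapp}),
\[
n^{-O(1)}\pi_n^2\le P(N\ge1-3\delta)+e^{-Mn}.
\]
Since $P(V\ge1)\le\pi_n+P(\Omega_n^c)+e^{-Mn}$, we deduce from (\ref{clrs}), letting $\delta\downarrow0$, that
\[
\limsup_{n\to\infty}n^{-1}\log P(V\ge1)\le-K_*/2 .
\]
This is the required upper bound. It also shows that $\Theta=(2\wL_+)^{1/\kappa}$ satisfies $Ee^{\lambda\Theta}<\infty$ for $\lambda<K_*/2$.

\textbf{Step 3} We prove the lower bound. Fix $y\in(0,1)$. There exist $\delta,\tau>0$ such that, for $a,b\ge0$,
\[
\min(a,b)\le y\ \text{ and }\ (a+\delta)(b+\delta)\ge(1-\delta)^2\quad\Longrightarrow\quad a^{1/\kappa}+b^{1/\kappa}\ge2+\tau .
\]
Otherwise, by compactness, there would be a pair with $\min(a,b)\le y$, $ab\ge1$ and $a^{1/\kappa}+b^{1/\kappa}\le2$. But the last two conditions force $a=b=1$.

By (\ref{expapp}) and $\langle U,U'\rangle\le|U||U'|$, outside an event of probability at most $2e^{-Mn}$, the inequality $N\ge1$ implies $(V_++\delta)(V'_++\delta)\ge(1-\delta)^2$. Therefore, with $\Theta'$ an independent copy of $\Theta$,
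\[
P(N\ge1)\le P(V\ge y)^2+P\big(\Theta+\Theta'\ge(2+\tau)n\big)+2e^{-Mn}.
\]
The left-hand side is $e^{-K_*n+o(n)}$. By Step 2, the second term on the right is at most $e^{-(1+\tau/2)K_*n+o(n)}$. Hence $\liminf n^{-1}\log P(V\ge y)\ge-K_*/2$, and it remains to let $y\uparrow1$.
\end{proof}

\noindent\textbf{Remark 1} For $\kappa<1$, Theorem \ref{thmup} identifies the critical constant in Theorem 1 of \cite{HNS} in the case of the fractional Brownian motion. Explicit bounds for $K_*$ are given in \cite{CLRS}. We do not compute its value, and we do not decide integrability at $\lambda=\lambda_0$.

\section{The lower tail and the Edwards model}

If $\kappa<1$, then $\wL$ is bounded from below. We therefore assume $1\le\kappa<\frac32$.

\begin{theorem}\label{thmlow}
Suppose that $1\le Hd<\frac32$. Then $Z(g)<\infty$ for all $g>0$. As $g\to\infty$ and $a\to\infty$, the following holds, with a constant $e_0$ depending on $H$ and $d$.
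\begin{itemize}
\item[(i)] If $\kappa=1$, there is $e_0\in\R$ such that $\log Z(g)=c_dg\log g+e_0g+o(g)$, and
\[
e^{-a/c_d}\log P(\wL\le-a)\longrightarrow-c_d\,e^{-1-e_0/c_d}.
\]
\item[(ii)] If $\kappa>1$ and $d\ge3$, there is $e_0\in(0,\infty)$ such that $\log Z(g)\sim e_0g^{1/(2-\kappa)}$, and
\[
a^{-\frac1{\kappa-1}}\log P(\wL\le-a)\longrightarrow-(\kappa-1)\Big(\frac{2-\kappa}{e_0}\Big)^{\frac{2-\kappa}{\kappa-1}}.
\]
\item[(iii)] If $d=2$ and $\frac12<H<\frac34$, set $q=\frac{2H-1}{1-H}\in(0,2)$ and
\[
c_*=\frac{2^{-q/2}\Gamma(1-\frac q2)}{2\pi(2H-1)},\qquad S=c_*\sup_{\|h\|\le1}\int_0^1|\dot h(x)|^qdx\in(0,\infty).
\]
Then $\log Z(g)\sim e_0g^{2/(2-q)}$, where $e_0=\sup_{x\ge0}(Sx^q-x^2/2)$, and
\[
a^{-2/q}\log P(\wL\le-a)\longrightarrow-\tfrac12S^{-2/q}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1} We show that $Z$ is finite. For $T\ge1$, let $D_j(T)$ be defined like $D_j$, with $[0,T]$ in place of $[0,1]$, and put $Q_T=\sum_{j\ge1}\oL_0(D_j(T))$. Since $L_0\ge0$, for every integer $R\ge1$ we have
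\begin{equation}\label{cut}
\wL_T\ge Q_T+\oL_0(A_{T,R})-c_dT\int_R^{T\vee R}u^{-\kappa}du,
\end{equation}
where $A_{T,1}$ is empty.

Take weights $w_j=c2^{-j(3/2-\kappa)}$ with sum one. By H\"older's inequality, Fatou's lemma and (\ref{scal}),
\[
\log Ee^{-\lambda Q_T}\le\sum_{j\geq1}w_j\log E\exp\big(-\lambda_j\oL_0(A_{2^jT,2})\big),\qquad\lambda_j=\frac{\lambda2^{j(\kappa-2)}}{w_j}=C\lambda2^{-j/2}.
\]
As $\nu<\frac12$, Proposition \ref{propscale}(c) applies to all the terms when $\lambda T^\nu$ is small. So there is $g_0>0$ such that
\begin{equation}\label{short}
\log Ee^{-\lambda Q_T}\le C\lambda^2T\qquad\text{for }0\le\lambda\le g_0T^{-\nu}.
\end{equation}
By (\ref{cut}) with $R=1$, we get $Z(g_0T^{2-\kappa-\nu})<\infty$ for all $T\geq1$. Since $2-\kappa-\nu>0$, $Z$ is finite on $[0,\infty)$.

\textbf{Step 2} We derive a general lower bound. For a continuous function $h$ set
\[
G_T(h)=\int_0^T\int_0^t\big[p_{(t-s)^{2H}}(0)-p_{(t-s)^{2H}}(h_t-h_s)\big]ds\,dt .
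\]
The integrand is nonnegative. For $h\in\HH$, let $\rho$ be the Cameron-Martin density of the law of $B+h$, so that $\rho\in L^2$ and $\Ent\rho=\frac12\|h\|^2$. Then $-E(\rho(L_\varepsilon-EL_\varepsilon))$ is given by the same integral, with variances $\varepsilon+(t-s)^{2H}$. Fatou's lemma gives $-E(\rho\wL_T)\ge G_T(h)$. Hence, by (F2),
\begin{equation}\label{shift}
\log Ee^{-\lambda\wL_T}\ge\lambda G_T(h)-\tfrac12\|h\|^2,\qquad\lambda>0 .
\end{equation}

\textbf{Step 3} In this step and the next we treat cases (i) and (ii), in which $H\le\frac12$ and $\nu=0$. Let
\[
b(T)=c_dT\log T\quad\text{if }\kappa=1,\qquad b(T)=-\frac{c_dT^{2-\kappa}}{(\kappa-1)(2-\kappa)}\quad\text{if }\kappa>1 .
\]
For an interval $I$, let $\gamma(I)$ be the renormalized self-intersection local time on $I$ plus $b(|I|)$. Since $b''(u)=c_du^{-\kappa}$ and $b(0)=0$, adjacent intervals satisfy
\[
EL_\varepsilon(I\times J)\le b(|I|+|J|)-b(|I|)-b(|J|).
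\]
As in \cite{BCR}, it follows that
\begin{equation}\label{super}
\gamma(I\cup J)\ge\gamma(I)+\gamma(J).
\end{equation}
Write $\gamma_T=\gamma([0,T])$. Let $e_+(g)$ and $e_-(g)$ be the upper and lower limits of $T^{-1}\log Ee^{-g\gamma_T}$ as $T\to\infty$. By scaling,
\begin{equation}\label{escal}
e_\pm(g)=g\,(e_\pm(1)+c_d\log g)\quad\text{if }\kappa=1,\qquad e_\pm(g)=g^{\frac1{2-\kappa}}e_\pm(1)\quad\text{if }\kappa>1 .
\end{equation}
From (\ref{cut}) with $R=1$ we get $\gamma_T\ge Q_T-CT$ for $T\ge1$. Thus $e_+(1)<\infty$, by (\ref{short}) and (\ref{escal}).

Next we apply (\ref{shift}) to the random shift of Lemma \ref{lemmult}(b), and take the expectation. With $v(u)$ as in that lemma, we obtain
\[
\log Ee^{-g\wL_T}\ge gc_d\int_0^T(T-u)\big[u^{-\kappa}-(u^{2H}+v(u))^{-d/2}\big]du-CT .
\]
If $\kappa=1$, the integral is at least $T\log T-CT$, because $v(u)^{-d/2}\le Cu^{-1-d/4}$ for $u\ge1$. Hence $e_-(1)>-\infty$. If $\kappa>1$, the integral is at least $cT$ for $T\geq2$. Hence $e_-(g)>0$ for large $g$, and so $e_-(1)>0$.

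\textbf{Step 4} We show that $e_+(1)=e_-(1)$. Set $\Lambda(\ell)=\log Ee^{-\gamma_\ell}$, which is bounded on bounded intervals. Fix $a>1$ and $\delta>0$. Choose lengths $\ell_1,\dots,\ell_k$ as in Lemma \ref{lemmult}(a), with the additional property $\Lambda(\ell_i)/\ell_i\le e_-(1)+\delta$.

Apply (\ref{super}) to the partition of $[0,T]$ induced by a translate of $\ell_i\mathbb Z$, and average over the translates and over $i$. This gives
\[
\gamma_T\ge\frac1k\sum_{i=1}^k\frac1{\ell_i}\int_{-\ell_i}^T\gamma\big([x,x+\ell_i]\cap[0,T]\big)dx .
\]
Let $\mu$ be the measure on intervals that appears on the right-hand side, divided by $a$. By Lemma \ref{lemmult}(a), it satisfies the hypothesis of Lemma \ref{lemBL}. Therefore
\[
\log Ee^{-\gamma_T/a}\le\frac1{ak}\sum_{i=1}^k\frac T{\ell_i}\Lambda(\ell_i)+O(1)\qquad(T\to\infty).
\]
So $e_+(1/a)\le(e_-(1)+\delta)/a$. Letting $\delta\downarrow0$ and $a\downarrow1$, and using (\ref{escal}), we find $e_+(1)=e_-(1)=:e_0$.

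Since $\Lambda(T)=\log Z(T^{2-\kappa})-b(T)$, this proves the asymptotics of $Z$. The tails follow from (F4) with $n=T$ and $\Psi=e_\pm$. In case (i) we take $\xi_T=-\gamma_T/T$ and $x=0$, and note that $P(\gamma_T\le0)=P(\wL\le-c_d\log T)$. In case (ii) we take $\xi_T=-\wL_T/T$ and $x=1$, and use $b(T)=o(T)$.

\textbf{Step 5} We turn to case (iii), where $\nu=2H-1$. For $h\in\HH$, the derivative $\dot h$ lies in the homogeneous Sobolev space of order $H-\frac12\in(0,\frac12)$. By Rellich's theorem, the map $h\mapsto\dot h$ is compact from $\HH$ into $L^2(0,1)$. In particular $S<\infty$.

An integration by parts and the substitution $x=|z|^2u^{2-2H}/2$ give
\begin{equation}\label{drift}
\int_0^\infty[p_{u^{2H}}(0)-p_{u^{2H}}(uz)]du=\frac1{2\pi}\int_0^\infty u^{-2H}\big(1-e^{-|z|^2u^{2-2H}/2}\big)du=c_*|z|^q .
\end{equation}
Put $n=T^{2-2H}$ and $h^T=Th(\cdot/T)$, so that $\|h^T\|^2=n\|h\|^2$. Put also $r=\frac2{2-q}=\frac{2-2H}{3-4H}$ and
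\[
\Psi(g)=\sup_{h\in\HH}\Big\{gc_*\int_0^1|\dot h|^qdx-\tfrac12\|h\|^2\Big\}=e_0g^r .
\]
We claim that, for all $g>0$,
\begin{equation}\label{claim}
\lim_{T\to\infty}n^{-1}\log E\exp(-gT^{-\nu}\wL_T)=\Psi(g).
\end{equation}
The expectation equals $Z(gT^{3-4H})$, so (\ref{claim}) is the stated asymptotics of $Z$. The function $\Psi$ is the Legendre transform of $x\mapsto\frac12(x/S)^{2/q}$, $x\geq0$. Hence the tail estimate follows from (\ref{claim}) and (F4), applied to $-\wL_T/T$ with $x=1$.

For almost every $x$ we have $h^T(Tx+u)-h^T(Tx)\to u\dot h(x)$. Fatou's lemma and (\ref{drift}) give
\[
\liminf_{T\to\infty}T^{-1}G_T(h^T)\ge c_*\int_0^1|\dot h|^qdx .
\]
Together with (\ref{shift}), this proves the lower bound in (\ref{claim}).

\textbf{Step 6} It remains to prove the upper bound. Fix $R\geq2$, let $\Phi$ be given by (\ref{Phi}) with $\varepsilon=0$ and $A=A_{T,R}$, and set
\[
\Delta_T(h)=T^{-1}\big[E\Phi(\dot Y)-\Phi(\dot Y+\dot h(\cdot/T))\big].
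\]
We have $|\Delta_T|\le C_R$ and $|\Phi(y)-\Phi(y')|\le C_R\|y-y'\|_{L^1}$. Consequently $\Delta_T$ is Lipschitz in $\dot h\in L^2(0,1)$, uniformly in $T$ and in the path of $Y$. Also, by (F1) and (\ref{cov}), $\Var\,\Delta_T(h)\le C_RT^{\nu-1}\to0$. By bounded convergence,
\[
E\Delta_T(h)\longrightarrow\Delta(h):=\int_0^1\int_1^R[p_{u^{2H}}(0)-p_{u^{2H}}(u\dot h(x))]\,du\,dx\le c_*\int_0^1|\dot h|^qdx .
\]
Using a finite net, which exists by the compactness noted in Step 5, we conclude that
\[
E\sup_{\|h\|\le M}|\Delta_T(h)-\Delta(h)|\longrightarrow0\qquad\text{for every }M>0 .
\]
Now apply (F3), with the shifts written as $h^T$. Since $\Delta_T$ is bounded, the supremum can be restricted to a ball that does not depend on $T$. Thus, for every $g>0$,
\begin{equation}\label{Ypart}
\limsup_{T\to\infty}n^{-1}\log Ee^{gn\Delta_T(0)}\le\limsup_{T\to\infty}E\sup_{h\in\HH}\big\{g\Delta_T(h)-\tfrac12\|h\|^2\big\}\le\Psi(g).
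\end{equation}
By Proposition \ref{propscale}(b),
\[
\log E\exp\big(-gT^{-\nu}\oL_0(A_{T,R})\big)\le C_Rg^2T^{1-2\nu}+\log Ee^{gn\Delta_T(0)},
\]
and $T^{1-2\nu}=o(n)$.

Finally, let $g<g_0$ and $a=(1-g/g_0)^{-1}$. In (\ref{cut}) we use H\"older's inequality with exponents $g_0/g$ and $a$. By (\ref{short}), the term $Q_T$ contributes $O(T^{1-2\nu})=o(n)$. So, by (\ref{Ypart}), the upper limit in (\ref{claim}) is at most
\[
a^{-1}\Psi(ag)+CgR^{1-2H}.
\]
This upper limit equals $\bar e\,g^r$, where $\bar e=\limsup_{x\to\infty}x^{-r}\log Z(x)$. Letting $R\to\infty$ gives $\bar e\le a^{r-1}e_0$, and letting $g\downarrow0$ gives $\bar e\le e_0$. This proves (\ref{claim}) for all $g>0$.
\end{proof}

\noindent\textbf{Remark 2} By Theorem \ref{thmlow}, the Edwards measure $Z(g)^{-1}e^{-g\wL}dP$ is well defined for all $g>0$ and $Hd<\frac32$. Its density belongs to every $L^p$ with $p<\infty$.

\medskip
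\noindent\textbf{Remark 3} For $d=2$ and $H=\frac23$ the lower tail is Gaussian, with an explicit constant. Here $q=1$. If $|\phi|\le1$, then $\Var(\int_0^1\phi\cdot dB)\le1$, because the covariance kernel $H(2H-1)|t-s|^{2H-2}$ is positive. Equality holds for a constant unit vector. By duality $S=c_*=3/(2\sqrt{2\pi})$, and
\[
\lim_{a\to\infty}a^{-2}\log P(\wL\le-a)=-\frac{4\pi}9 .
\]

\section{Appendix}

The first lemma is a version of local nondeterminism at several points simultaneously. The duality argument goes back to Pitt \cite{Pitt}.

\begin{lemma}\label{lemLND}
Suppose that $\rho_j\in(0,1]$ and that the intervals $(t_j-\rho_j/2,t_j+\rho_j/2)$, $1\le j\le m$, are disjoint. Let $\zeta$ be a linear combination of values of $X^1$ at points outside these intervals. Then, for all $\xi\in\R^m$,
\[
\Var\Big(\sum_j\xi_jX^1_{t_j}+\zeta\Big)\ge c\sum_j\xi_j^2\rho_j^{2H},
\]
where $c$ does not depend on $m$.
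\end{lemma}

\begin{proof}
Take a smooth function $\phi$ supported in $(-\frac12,\frac12)$ with $\phi(0)=1$. Put $a_j=\xi_j\rho_j^{2H}$, $\Sigma=\sum_j\xi_j^2\rho_j^{2H}$ and $\Phi=\sum_ja_j\phi((\cdot-t_j)/\rho_j)$. Write the random variable in the statement as $\int X^1d\mu$. Then $\int\Phi\,d\mu=\Sigma$, so Parseval's identity, the Cauchy-Schwarz inequality and (X) give
\[
\Sigma^2\le C\,\Var\Big(\int X^1d\mu\Big)\int|\widehat\Phi(\omega)|^2(1+|\omega|)^{1+2H}d\omega .
\]
It suffices to bound the last integral by $C\Sigma$. For $\lambda\ge1$, split $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ collects the terms with $\lambda\rho_j\le1$. Since the supports are disjoint,
\[
\int_{\lambda\le|\omega|\le2\lambda}|\widehat\Phi|^2d\omega\le C\|\Phi_1\|_{L^2}^2+C\lambda^{-4}\|\Phi_2''\|_{L^2}^2\le C\sum_ja_j^2\rho_j\min\big(1,(\lambda\rho_j)^{-4}\big).
\]
Multiplying by $\lambda^{1+2H}$ and summing over $\lambda=1,2,4,\dots$ gives at most $C\sum_ja_j^2\rho_j^{-2H}=C\Sigma$. The frequencies $|\omega|\le1$ contribute at most $C\sum_ja_j^2\rho_j\le C\Sigma$.
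\end{proof}

The next proof follows the method of moments of \cite{BCR,HNS,DMWY}. Lemma \ref{lemLND} lets us insert a Fourier weight without losing an additional power of $m!$, which is essential in (\ref{expapp}).

\begin{lemma}\label{lemblock}
Let $I=[a-1,a]$ and $J=[b,b+1]$, with $a\le b$. Let $A\subset I\times J$ be a Borel set, $y:I\times J\to\R^d$ a deterministic continuous function, and $U$ a linear combination of $X_a$ and $X_b$. Set
\[
N_\varepsilon=\int_Ap_\varepsilon\big(X_t-X_s+U+y(s,t)\big)ds\,dt .
\]
Then, for $\kappa<\frac32$, $\theta=\frac1{16}$, $m\ge2$ and $0<\varepsilon'<\varepsilon$,
\[
\|N_\varepsilon\|_m\le Cm^\kappa,\qquad\|N_\varepsilon-N_{\varepsilon'}\|_m\le Cm^\kappa(\varepsilon m^{2H})^\theta,
\]
where $C$ depends only on $H$ and $d$.
\end{lemma}

\begin{proof}
We may assume that $m$ is an even integer. Let $Q$ be the covariance matrix of $(X^1_{t_j}-X^1_{s_j}+U^1)_{j\le m}$, and write $Q(\xi)=\sum_{j,k}Q_{jk}\langle\xi_j,\xi_k\rangle$ for $\xi\in(\R^d)^m$. In the Fourier representation, $y$ only contributes a factor of modulus one. Hence
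\[
E(N_\varepsilon-N_{\varepsilon'})^m\le\int_{I^m\times J^m}\int_{\R^{md}}\prod_{j=1}^m(\varepsilon|\xi_j|^2)^\theta\,e^{-Q(\xi)/2}\,d\xi\,ds\,dt .
\]
Label the pairs $(s_j,t_j)$ so that $t_1<\dots<t_m$. Let $\delta_1,\dots,\delta_{m+1}$ be the lengths of the pieces into which the $t_j$ cut $J$, listed from the left. Let $\delta'_1,\dots,\delta'_{m+1}$ be the lengths of the pieces into which the $s_j$ cut $I$, listed from the right.

Write $\det Q$ as a product of conditional variances, in the order of increasing $t_j$. Lemma \ref{lemLND}, applied with one point, gives $\det Q\ge c^m\prod_{j\le m}\delta_j^{2H}$. The order of decreasing $s_j$ gives the same bound with $\delta'_j$. Therefore
\[
(\det Q)^{-d/2}\le C^m\prod_{j=1}^m(\delta_j\delta'_j)^{-\kappa/2}.
\]
With $\rho_j=\min(\delta_j,\delta_{j+1})$, Lemma \ref{lemLND} also gives $Q(\xi)\ge c\sum_j\rho_j^{2H}|\xi_j|^2$. Since $x^\theta\le Ce^{cx/4}$ for $x\geq0$, we get
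\[
\prod_j|\xi_j|^{2\theta}\le C^me^{Q(\xi)/4}\prod_j\rho_j^{-2H\theta}.
\]
So the integral in $\xi$ is at most
\[
C^m\varepsilon^{m\theta}\prod_{j=1}^m(\delta_j\delta'_j)^{-\kappa/2}\big(\delta_j^{-2H\theta}+\delta_{j+1}^{-2H\theta}\big).
\]
Expand this product into $2^m$ terms. In each term the $\delta_j$ appear with exponents $-a_j$, where $0\le a_j\le\frac\kappa2+4H\theta<1$ and $\sum_ja_j=m(\frac\kappa2+2H\theta)$. By Dirichlet's formula, the integral over $t\in J^m$ is
\[
m!\,\frac{\prod_{j=1}^{m+1}\Gamma(1-a_j)}{\Gamma(m+1-\sum_ja_j)}\le C^mm^{m(\kappa/2+2H\theta)}.
\]
In the same way, the integral over $s\in I^m$ is at most $C^mm^{m\kappa/2}$. This proves the second estimate. The first one is the same computation with $\theta=0$.
\end{proof}

The following is a form of the geometric Brascamp-Lieb inequality. We include its proof by subadditivity of the entropy, taken from Carlen and Cordero-Erausquin \cite{CC}.

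\begin{lemma}\label{lemBL}
Let $\mu$ be a finite measure on the set of bounded intervals such that $\int\|\Pi_Ih\|^2\mu(dI)\le\|h\|^2$ for all $h\in\HH$. Let $I\mapsto\Phi_I\in L^1(\Omega)$ be $\mu$-integrable, where $\Phi_I$ is a function of the increments of $B$ on $I$. Then
\[
\log E\exp\Big(\int\Phi_I\,\mu(dI)\Big)\le\int\log Ee^{\Phi_I}\,\mu(dI).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a density on the path space of $B$, bounded and bounded away from zero. Let $E_I$ denote conditional expectation given the increments on $I$. If $P_t$ is the Ornstein-Uhlenbeck semigroup, then
\[
\Ent\rho=\int_0^\infty E\big(\|DP_t\rho\|^2/P_t\rho\big)dt .
\]
We have $P_tE_I\rho=E_IP_t\rho$ and $DE_IP_t\rho=E_I(\Pi_IDP_t\rho)$. The conditional Cauchy-Schwarz inequality then gives
\[
\Ent(E_I\rho)\le\int_0^\infty E\big(\|\Pi_IDP_t\rho\|^2/P_t\rho\big)dt,
\]
and so $\int\Ent(E_I\rho)\,\mu(dI)\le\Ent\rho$. By (F2), $E(\rho\Phi_I)\le\log Ee^{\Phi_I}+\Ent(E_I\rho)$. Integrate this with respect to $\mu$ and take the supremum over $\rho$, using (F2) again.
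\end{proof}

\begin{lemma}\label{lemmult}
Suppose that $H\le\frac12$.
\begin{itemize}
\item[(a)] For each $a>1$ there exist $k$ and $M$ such that, whenever $\ell_1,\dots,\ell_k>0$ satisfy $\ell_{i+1}>M\ell_i$,
\[
\frac1k\sum_{i=1}^k\frac1{\ell_i}\int_\R\|\Pi_{[x,x+\ell_i]}h\|^2dx\le a\|h\|^2\qquad\text{for all }h\in\HH .
\]
\item[(b)] There is a centered Gaussian process $\eta$, with i.i.d.\ components and stationary increments, such that $v(u)=E(\eta^1_u-\eta^1_0)^2\ge cu^{2H+1/2}$ for $u\ge1$. For each $T>0$, it agrees on $[0,T]$ with a random element $h$ of $\HH$ satisfying $E\|h\|^2\le CT$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with compact support, equal to one on $[0,1]$. Put $e_\omega(t)=e^{i\omega t}$ and
\[
\Xi(\omega)=\frac{\|\chi(e_\omega-1)\|^2}{2\pi C_H|\omega|^{1+2H}} .
\]
For $|\omega|\le1$ we have $\Xi(\omega)\le C|\omega|^{1-2H}$. Since $\|\chi e_\omega\|^2=C_H\int|\widehat\chi(z)|^2|\omega+z|^{1+2H}dz$, we have $\Xi(\omega)\to\int\chi^2$ as $|\omega|\to\infty$. In particular $\Xi$ is bounded.

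(a) If $H=\frac12$, each term of the sum equals $\|h\|^2$. Assume $H<\frac12$. By density we may take $h$ in the Schwartz class. The function $\chi(\cdot-x)(h-h(x))$ has the same increments as $h$ on $[x,x+1]$. Therefore
\[
\|\Pi_{[x,x+1]}h\|\le\big\|\chi\,(h(x+\cdot)-h(x))\big\|=\Big\|\frac1{2\pi}\int e^{ix\omega}\,\widehat h(\omega)\,\chi(e_\omega-1)\,d\omega\Big\| .
\]
Plancherel's theorem in the variable $x$, followed by scaling, yields
\[
\frac1\ell\int_\R\|\Pi_{[x,x+\ell]}h\|^2dx\le C_H\int\Xi(\ell\omega)|\widehat h(\omega)|^2|\omega|^{1+2H}d\omega .
\]
Fix $a'\in(1,a)$ and choose $\chi$ with $\int\chi^2<a'$. For some $M>1$ we have $\Xi(\omega)\le a'$ unless $M^{-1/2}\le|\omega|\le M^{1/2}$. At most one of the numbers $|\ell_i\omega|$ lies in this interval. Hence $k^{-1}\sum_i\Xi(\ell_i\omega)\le a'+k^{-1}\sup\Xi$, which is at most $a$ for large $k$.

(b) Let $\eta_0=0$, and let the components of $\eta$ have spectral density $|\omega|^{-3/2-2H}\mathbf 1_{\{|\omega|\le1\}}$. The paths are smooth, and the lower bound for $v$ follows from a change of variables. For $h=\chi(\cdot/T)\eta$ we obtain
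\[
E\|h\|^2=CT^{-2H}\int_{-1}^1\Xi(T\omega)|T\omega|^{1+2H}|\omega|^{-\frac32-2H}d\omega\le CT\int_{-1}^1|\omega|^{-1/2}d\omega ,
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Adamczak and P. Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} \textbf{162} (2015), 531--586.

\bibitem{BC} R. F. Bass and X. Chen, Self-intersection local time: critical exponent, large deviations, and laws of the iterated logarithm. \emph{Ann. Probab.} \textbf{32} (2004), 3221--3247.

\bibitem{BCR} R. F. Bass, X. Chen and J. Rosen, Large deviations for renormalized self-intersection local times of stable processes. \emph{Ann. Probab.} \textbf{33} (2005), 984--1013.

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} \textbf{26} (1998), 1641--1659.

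\bibitem{BGM} D. C. Brydges, G. Guadagni and P. K. Mitter, Finite range decomposition of Gaussian processes. \emph{J. Stat. Phys.} \textbf{115} (2004), 415--449.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities. \emph{Geom. Funct. Anal.} \textbf{19} (2009), 373--405.

\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'nski and Q.-M. Shao, Large deviations for local times and intersection local times of fractional Brownian motions and Riemann-Liouville processes. \emph{Ann. Probab.} \textbf{39} (2011), 729--778; arXiv:0910.0324.

\bibitem{DMWY} K. Das, G. Markowsky, B. Wu and Q. Yu, Exponential integrability and limiting behavior of the derivative of intersection and self-intersection local time of fractional Brownian motion. arXiv:2510.00456.

\bibitem{GOSS} M. Grothaus, M. J. Oliveira, J. L. da Silva and L. Streit, Self-avoiding fractional Brownian motion -- the Edwards model. \emph{J. Stat. Phys.} \textbf{145} (2011), 1513--1523.

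\bibitem{HN} Y. Hu and D. Nualart, Renormalized self-intersection local time for fractional Brownian motion. \emph{Ann. Probab.} \textbf{33} (2005), 948--983.

\bibitem{HNS} Y. Hu, D. Nualart and J. Song, Integral representation of renormalized self-intersection local times. \emph{J. Funct. Anal.} \textbf{255} (2008), 2507--2532.

\bibitem{LG} J.-F. Le Gall, Exponential moments for the renormalized self-intersection local time of planar Brownian motion. \emph{S\'eminaire de Probabilit\'es} \textbf{28} (1994), 172--180.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.

\bibitem{Pi1} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Expos\'e 5, \'Ecole Polytechnique.

\bibitem{Pi2} G. Pisier, Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} \textbf{1206} (1986), 167--241.

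\bibitem{Pitt} L. D. Pitt, Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.} \textbf{27} (1978), 309--330.

\bibitem{PS} D. Plachky and J. Steinebach, A theorem about probabilities of large deviations with an application to queuing theory. \emph{Period. Math. Hungar.} \textbf{6} (1975), 343--345.

\bibitem{Var} S. R. S. Varadhan, Appendix to ``Euclidean quantum field theory'' by K. Symanzik. In \emph{Local Quantum Theory} (R. Jost, ed.), Academic Press, 1969.

\end{thebibliography}

\end{document}
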